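\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof for hypoelliptic diffusions with singular drifts]{A short proof of well-posedness for hypoelliptic diffusions with singular drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nam's theorem that the horizontal Brownian motion on a homogeneous Carnot group, perturbed by a singular horizontal drift, is locally well-posed in the strong sense. A pointwise differential inequality bounds the expected Jacobian of the mollified flows. The variation of constants formula for ODEs then gives both strong existence and pathwise uniqueness. The proof uses no singular integrals, Zvonkin transformation, Girsanov theorem or Yamada--Watanabe principle. It covers all Carnot groups and the full range of exponents, and so it also reproves the additive noise result of Krylov and R\"ockner.
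\end{abstract}

\maketitle

\section{Introduction}

The stochastic differential equation (SDE)
\begin{equation}\label{additive}
dX_t=b(t,X_t)\,dt+dB_t,\qquad X_0=x_0\in\R^d,
\end{equation}
can be well-posed for drifts far outside the Cauchy--Lipschitz theory. After the work of Zvonkin \cite{zvo} and Veretennikov \cite{ver} on bounded drifts, Krylov and R\"ockner \cite{KR} proved strong existence and pathwise uniqueness for
\[
b\in L^q([0,T],L^p(\R^d)),\qquad \frac2q+\frac dp<1,\quad p\geq 2.
\]
Fedrizzi and Flandoli \cite{FF} found a simpler proof of uniqueness, based on the $L^q(L^p)$ regularity theory of the heat equation.

For hypoelliptic noise, Huang and Wang \cite{HW} treated generalized Heisenberg groups, and Nam \cite{nam} treated all homogeneous Carnot groups. Both papers use Zvonkin's transformation. In \cite{nam} this requires Calder\'on--Zygmund estimates in mixed norms, subelliptic estimates of higher order, parabolic Sobolev embeddings, and a solution theory for a Kolmogorov equation with singular coefficients. It also requires an It\^o formula for Sobolev functions, maximal functions, exponential moment bounds, and the Yamada--Watanabe principle. The Euclidean case is quoted there from \cite{KR}. We know of no other proof for general Carnot groups.

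In this paper we prove Nam's theorem without these tools. We use It\^o calculus, classical ODE theory, and the basic properties of the group and of its heat kernel. Every PDE that appears has smooth coefficients. The main estimate is a bound on $V=\E[J^{\top}J]$, where $J$ is the Jacobian of a mollified flow in a right-invariant frame. We obtain it by applying the heat operator to $\tr V^2$ and completing a square.

Several of the ideas come from earlier work. For \eqref{additive}, moment bounds on the Jacobian that involve no derivative of $b$ were proved in \cite{MNP,rez}. The closest precedent for our main estimate is due to Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM}. They derive closed parabolic systems for moments of first derivatives and remove the derivative from $b$ by integration by parts. Luo and Zhao \cite{LZ} recently used such systems to construct strong solutions for uniformly elliptic noise, by means of weighted energy estimates and compactness on Wiener space. They then deduce pathwise uniqueness from uniqueness in law. These two papers reach critical drifts, which we do not. In the subcritical range a pointwise inequality can replace the energy estimates, and it tolerates degenerate noise. The resulting bound is uniform in the starting point, so it can be inserted in the formula of Alekseev and Gr\"obner \cite{ale,gro} (see \cite{HHJM} for a stochastic version). This removes the need for compactness and for uniqueness in law. The reduction to a random ODE goes back to Doss and Sussmann \cite{doss,sus}, and our Krylov-type estimate follows a standard absorption argument, as in \cite{zhang}. For elliptic noise, stability in the drift is known by other methods \cite{GL}.

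Section \ref{s2} states the theorem and outlines the proof. Section \ref{s3} contains two lemmas on the group. We bound the Jacobian in Section \ref{s4}, prove the Krylov-type estimate in Section \ref{s5}, and conclude in Section \ref{s6}.

Throughout, $B=(B^1,\dots,B^m)$ is a Brownian motion with respect to a filtration $(\mathcal F_t)$ that satisfies the usual conditions and may be larger than that of $B$. For a matrix, $\norm{\cdot}$ is the Hilbert--Schmidt norm. We write $\norm{\cdot}_{q,p}$ for the norm of $L^q([0,T],L^p)$ and $p'$ for the exponent conjugate to $p$.

\section{Main result}\label{s2}

Let $\G=\R^N$ be a homogeneous Carnot group with product $xy$, identity $0$, dilations $D(\lambda)$, homogeneous dimension $Q$ and step $r\geq1$. Let the left-invariant vector fields $Z_1,\dots,Z_m$ be a basis of the first layer of its Lie algebra. Put $L=\sum_iZ_i^2$, and $Z_I=Z_{i_1}\cdots Z_{i_k}$ for a word $I=(i_1,\dots,i_k)$ of length $|I|=k\geq0$. We study
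\begin{equation}\label{SDE}
dX_t=b(t,X_t)\,dt+\sum_{i=1}^mZ_i(X_t)\circ dB^i_t,\qquad X_0=x_0,\quad 0\leq t\leq T.
\end{equation}
The exponents satisfy
\begin{equation}\label{pq}
1<p,q<\infty,\qquad \kappa:=1-\frac2q-\frac Qp>0.
\end{equation}
The drift is \emph{horizontal}, that is, $b=\sum_{i=1}^mb^iZ_i$ with Borel functions $b^i$, and
\begin{equation}\label{cond}
Z_Ib^i\in L^q([0,T],L^p_{\rm loc}(\G))\qquad\text{for }1\leq i\leq m,\ |I|\leq r-1,
\end{equation}
where the derivatives are distributional. For horizontal drifts we write
\[
|b|=\sum_i|b^i|,\qquad \norm{b}_{q,p}=\sum_i\norm{b^i}_{q,p},\qquad \norm{b}_S=\sum_i\sum_{|I|\leq r-1}\norm{Z_Ib^i}_{q,p}.
\]
Given a stopping time $\tau\leq T$, a \emph{solution up to $\tau$} is a continuous adapted process $X$ such that, almost surely, $\int_0^\tau|b|(t,X_t)\,dt<\infty$ and \eqref{SDE} holds on $[0,\tau]$. The integrability condition says only that the drift integral exists. A solution is \emph{strong} if it is adapted to the augmented filtration of $B$.

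\begin{theorem}[{cf.\ \cite[Theorem 2.1]{nam}}]\label{main}
Let $b$ be horizontal, assume \eqref{pq} and \eqref{cond}, and let $U$ be any bounded open set containing $x_0$. Then \eqref{SDE} has a strong solution $X$ up to $T\wedge\inf\{t:X_t\notin U\}$. If $X'$ is a solution up to a stopping time $\tau$, and $X'_t\in U$ for $t<\tau$, then almost surely $X'=X$ on $[0,\tau]$.
\end{theorem}

\begin{remark}
In \cite{nam} the conclusion is stated for some neighbourhood $U$ of $x_0$, and for $r>1$ it is proved for the version of $b$ that is continuous in $x$. Here $U$ and the Borel version of $b$ are arbitrary. The proof includes $r=1$. In particular it includes the case $\G=\R$, $1<p<2$, which \eqref{pq} allows and \cite{KR} does not cover.
\end{remark}

We first localize and mollify. Multiplying $b$ by a smooth cutoff that equals $1$ on $U$, we may assume that $M:=\norm{b}_S<\infty$ and that $b(t,\cdot)$ vanishes outside a fixed compact set. For such $b$ it suffices to construct a strong solution up to $T$ and to show that any two solutions up to $\tau$ agree on $[0,\tau]$.

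Let $K$ be a compact neighbourhood of that compact set. Let $\mathcal D$ be the set of horizontal drifts $c$ with $c^i\in C_c^\infty(\R\times\G)$, $c(t,x)=0$ for $x\notin K$, and $\norm{c}_S\leq M$. Extend $b$ by zero for $t\notin[0,T]$ and set
\[
b_n^i(t,x)=\int_{\R\times\G}\varphi_n(s,y)\,b^i(t-s,y^{-1}x)\,ds\,dy,
\]
where the $\varphi_n$ are smooth probability densities with small supports shrinking to the origin. Left translations preserve Lebesgue measure and commute with $Z_I$. Hence
\begin{equation}\label{approx}
b_n\in\mathcal D,\qquad \norm{b_n-b}_{q,p}\to0.
\end{equation}
From now on, constants $C$ depend only on $p,q,T,K,M$ and on $\G$ with its chosen vector fields.

The proof runs as follows. Let $X^n$ be the solution with drift $b_n$, and let $J^n$ be the Jacobian of the corresponding flow. For a right-invariant distance, every solution $X$ of \eqref{SDE} satisfies
\[
\dist(X_t,X^n_t)\leq C\int_0^t\norm{J^n_{s,t}(X_s)}\,|b-b_n|(s,X_s)\,ds.
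\]
The first factor in the integral has bounded conditional expectation given $\mathcal F_s$ (Proposition \ref{jacobian}). The expected integral of the second is at most $C\norm{b-b_n}_{q,p}$ (Proposition \ref{krylov}). Thus every solution is the limit of $X^n$, which gives uniqueness. The same estimate shows that $X^n$ is a Cauchy sequence, which gives existence.

\section{Analysis on the Carnot group}\label{s3}

\subsection{Preliminaries: the right-invariant frame}
We use the following elementary facts; see \cite[Chapter 1]{BLU}. The product and the inverse are polynomial maps. Lebesgue measure is bi-invariant, so the $Z_i$ are divergence-free. The flow of a left-invariant field consists of right translations $\rho_z(x)=xz$. The commutators of $Z_1,\dots,Z_m$ of length at most $r$ span the left-invariant fields.

Fix a basis $R_1,\dots,R_N$ of the right-invariant fields. They commute with the $Z_i$, and the matrices that pass between left- and right-invariant frames have polynomial entries. Let $\dist$ be the distance of the Riemannian metric in which $R_1,\dots,R_N$ are orthonormal. Right translations are isometries, so $\dist$ is complete. It induces the usual topology.

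For $c\in\mathcal D$, define a smooth, compactly supported $N\times N$ matrix $a(t,x)$ by
\begin{equation}\label{defa}
[R_k,c]=\sum_{j=1}^Na_{jk}R_j.
\end{equation}
In the Euclidean case, with the standard frame, $a=\nabla c$. The next lemma is the only estimate that uses the derivatives in \eqref{cond}.

\begin{lemma}\label{div}
We have $a=g_0+\sum_{i=1}^mZ_ig_i$, where $g_0,\dots,g_m$ are smooth, compactly supported matrix functions with $\norm{g_i}_{q,p}\leq C$.
\end{lemma}

\begin{proof}
We have $[R_k,c]=\sum_l(R_kc^l)Z_l$. Expand $Z_l$ in the frame $(R_j)$, and expand $R_k$ in commutators of length at most $r$. Each entry of $a$ becomes a finite sum of terms $\zeta Z_iZ_Ic^l$, where $|I|\leq r-1$ and $\zeta$ is a polynomial independent of $c$. Now write
\[
\zeta\,Z_iZ_Ic^l=Z_i(\zeta\,Z_Ic^l)-(Z_i\zeta)\,Z_Ic^l
\]
and note that $\zeta$ and $Z_i\zeta$ are bounded on $K$.
\end{proof}

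\subsection{Heat kernel estimates}
Let $W$ be the horizontal Brownian motion, that is, the solution of \eqref{SDE} with $b=0$ and $x_0=0$. Its coordinates are linear combinations of iterated Stratonovich integrals of $B$, so $\sup_{t\leq T}|W_t|$ has all moments. By left invariance, $(W_s^{-1}W_{s+t})_{t\geq0}$ is a copy of $W$ independent of $\mathcal F_s$. The density of $W_t$ is the heat kernel of $\frac12L$, for which we quote the following classical facts.

\begin{theorem}[{\cite[Section 3]{fol}, \cite[Chapter 1]{FS}}]\label{kernel}
The heat kernel has the form $h_t(x)=t^{-Q/2}h_1(D(t^{-1/2})x)$, where $h_1$ is a Schwartz function and $h_1(x^{-1})=h_1(x)$.
\end{theorem}

Put $P_tf(x)=\E f(xW_t)$ and, for $0\leq s\leq t\leq T$,
\[
\Gamma_tf(s,x)=\int_s^tP_{\sigma-s}[f(\sigma,\cdot)](x)\,d\sigma.
\]
For $f\in C_c^\infty(\R\times\G)$, the function $u=\Gamma_tf$ is smooth and solves $(\partial_s+\frac12L)u=-f$, by Duhamel's formula. Conversely, if $w\in C^{1,2}$ is bounded and $f$ is bounded and continuous, then
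\begin{equation}\label{comparison}
(\partial_s+\tfrac12L)w\geq-f\quad\Longrightarrow\quad w(s,x)\leq\sup_{\G}w(t,\cdot)+\Gamma_tf(s,x).
\end{equation}
Indeed, by It\^o's formula, $\sigma\mapsto w(s+\sigma,xW_\sigma)+\int_0^\sigma f(s+\theta,xW_\theta)\,d\theta$ is a bounded local submartingale on $[0,t-s]$.

\begin{lemma}\label{heat}
Let $t-s\leq\delta\leq1$, and let $f$ be continuous with compact support. Then, at every point $(s,x)$,
\begin{align}
|\Gamma_tf|+|Z_i\Gamma_tf|+|\Gamma_t(Z_if)|&\leq C\delta^{\kappa/2}\norm{f}_{q,p},\label{h1}\\
|\Gamma_tf|&\leq C\delta^{\kappa}\norm{f}_{q/2,p/2}\qquad\text{if }p\geq2.\label{h2}
\end{align}
For the term $\Gamma_t(Z_if)$ we assume that $f$ has continuous first derivatives in $x$. The norms may be taken over the time interval $[s,t]$.
\end{lemma}

\begin{proof}
By symmetry, $P_\sigma f(x)=\int f(xy)h_\sigma(y)\,dy=\int f(y)h_\sigma(y^{-1}x)\,dy$. Therefore
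\[
P_\sigma(Z_if)(x)=-\int f(xy)\,Z_ih_\sigma(y)\,dy,\qquad Z_iP_\sigma f(x)=\int f(y)\,(Z_ih_\sigma)(y^{-1}x)\,dy.
\]
By scaling, $\norm{h_\sigma}_{L^{\ell'}}=C_\ell\,\sigma^{-Q/(2\ell)}$ for $1\leq \ell<\infty$, and $\norm{Z_ih_\sigma}_{L^{p'}}=C\sigma^{-1/2-Q/(2p)}$. Apply H\"older's inequality in space, with $\ell=p$ or $\ell=p/2$, and then in time. The claims follow from
\[
\norm{\sigma^{-1/2-Q/(2p)}}_{L^{q'}(0,\delta)}=C\delta^{\kappa/2},\qquad \norm{\sigma^{-Q/p}}_{L^{(q/2)'}(0,\delta)}=C\delta^{\kappa}.\qedhere
\]
\end{proof}

\section{A Kolmogorov PDE for the Jacobian}\label{s4}

\subsection{Reduction to a random ODE}
For a drift $b$, let $\hat b(t,\cdot)$ be the pullback of $b(t,\cdot)$ by $\rho_{W_t}$. In coordinates, $\hat b(t,y)=A_t(yW_t)\,b(t,yW_t)$, where $A_t(x)$ is the Euclidean Jacobian matrix of $x\mapsto xW_t^{-1}$. A continuous adapted process $X$ solves \eqref{SDE} up to $\tau$ if and only if $Y_t=X_tW_t^{-1}$ solves
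\begin{equation}\label{ODE}
Y_t=x_0+\int_0^t\hat b(s,Y_s)\,ds,\qquad t\leq\tau.
\end{equation}
To see this, apply the Stratonovich chain rule to the pair $(X,W)$ and the diffeomorphism $(x,z)\mapsto(xz^{-1},z)$. Since $xz^{-1}$ does not change when $x$ and $z$ are multiplied on the right by the same element, this map sends the noise fields $(Z_i,Z_i)$ to $(0,Z_i)$.

Now let $c\in\mathcal D$. For each path of $W$, the field $\hat c$ has compact support in $[0,T]\times\G$ and is continuous together with all its spatial derivatives. So it generates a flow $\psi_{s,t}(y)$ that is smooth in $y$ and $C^1$ in $(s,t,y)$. The flow of the SDE with drift $c$ is
\[
\phi_{s,t}=\rho_{W_t}\circ\psi_{s,t}\circ\rho_{W_s}^{-1}.
\]
Replacing the path $W$ by $zW$ replaces $\psi_{s,t}$ by $\rho_z^{-1}\circ\psi_{s,t}\circ\rho_z$ and leaves $\phi_{s,t}$ unchanged. Taking $z=W_s^{-1}$, we see that $\phi_{s,t}$ is a function of $(W_s^{-1}W_\sigma)_{s\leq\sigma\leq t}$. In particular it is independent of $\mathcal F_s$.

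Let $J_{s,t}(x)$ be the matrix of the differential of $\phi_{s,t}$ at $x$ in the frame $(R_j)$. Thus, for smooth $f$,
\begin{equation}\label{chain}
R_k(f\circ\phi_{s,t})=\sum_j(J_{s,t})_{jk}\,(R_jf)\circ\phi_{s,t}.
\end{equation}
Right translations preserve the frame. Hence $J_{s,t}(x)$ is also the matrix of the differential of $\psi_{s,t}$ at $xW_s^{-1}$, and $[R_j,\hat c\,](t,y)=\sum_la_{lj}(t,yW_t)R_l(y)$. Differentiating in $t$ the analogue of \eqref{chain} for $\psi_{s,t}$ gives $\sum_l(\partial_tJ_{lk})R_l=\sum_jJ_{jk}[R_j,\hat c\,]$ along the trajectory. That is,
\begin{equation}\label{variation}
\partial_tJ_{s,t}(x)=a(t,\phi_{s,t}(x))\,J_{s,t}(x),\qquad J_{s,s}=\Id.
\end{equation}

\subsection{The main estimate}

\begin{proposition}\label{jacobian}
For all $c\in\mathcal D$, $0\leq s\leq t\leq T$ and $x\in\G$, we have $\E\norm{J_{s,t}(x)}\leq C$.
\end{proposition}

\begin{proof}
Fix $t$ and define the symmetric matrix $V(s,x)=\E[J_{s,t}(x)^\top J_{s,t}(x)]$.

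Step 1. The backward equation: we check that $V$ is a bounded $C^{1,2}$ solution of the Feynman--Kac system
\begin{equation}\label{PDE}
\partial_sV+\mathcal L_sV=0,\quad V(t,\cdot)=\Id,\qquad \mathcal L_sV:=\tfrac12LV+\sum_ic^iZ_iV+a^\top V+Va.
\end{equation}
The bounds in this step may depend on $c$. Apply $R_{k_1}\cdots R_{k_l}$ to \eqref{variation}. By \eqref{chain}, Gr\"onwall's lemma and induction on $l\geq0$, all right-invariant derivatives of $J_{s,t}$ are bounded by deterministic constants. They are also continuous in $(s,x)$. So the same is true of $V$, and $Z_iV$, $LV$ are continuous with polynomial growth. Moreover, $\sup_\sigma|\phi_{s,\sigma}(x)|$ has all moments, because $\phi_{s,\sigma}(x)W_\sigma^{-1}W_s$ starts at $x$ and moves with bounded speed for $\dist$.

Let $s<s'\leq t$. The flow property gives $J_{s,t}(x)=J_{s',t}(\phi_{s,s'}(x))J_{s,s'}(x)$. By independence, and then by \eqref{variation} and It\^o's formula for the function $V(s',\cdot)$,
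\begin{align*}
V(s,x)&=\E\big[J_{s,s'}^\top\,V(s',\phi_{s,s'}(x))\,J_{s,s'}\big]\\
&=V(s',x)+\E\int_s^{s'}J_{s,\sigma}^\top\,\big(\mathcal L_\sigma V(s',\cdot)\big)(\phi_{s,\sigma}(x))\,J_{s,\sigma}\,d\sigma.
\end{align*}
Divide by $s'-s$ and let $s'\downarrow s$. By dominated convergence, $V$ has the continuous right derivative $-\mathcal L_sV$ in $s$. This proves \eqref{PDE}.

Step 2. A pointwise inequality: put $w=\norm{V}^2=\tr V^2$. By \eqref{PDE} and the symmetry of $V$,
\[
(\partial_s+\tfrac12L)w=\sum_i\norm{Z_iV}^2-2\sum_ic^i\tr(VZ_iV)-4\tr(V^2a).
\]
Insert $a=g_0+\sum_iZ_ig_i$ from Lemma \ref{div}, and use
\[
\tr(V^2Z_ig_i)=Z_i\tr(V^2g_i)-\tr\big(Z_i(V^2)\,g_i\big).
\]
For each $i$, the terms that contain $Z_iV$, other than the total derivative $Z_i\tr(V^2g_i)$, add up to at least
\[
\norm{Z_iV}^2-2\big(|c^i|+4\norm{g_i}\big)\norm{V}\,\norm{Z_iV}\geq-\big(|c^i|+4\norm{g_i}\big)^2w.
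\]
With $H=\sum_{i=1}^m(|c^i|+4\norm{g_i})^2$, we obtain
\begin{equation}\label{key}
(\partial_s+\tfrac12L)w\geq-Hw-4\norm{g_0}w-4\sum_{i=1}^mZ_i\tr(V^2g_i).
\end{equation}
Here $\norm{H}_{q/2,p/2}\leq C$ and $|\tr(V^2g_i)|\leq\norm{g_i}\,w$.

Step 3. The case $p\geq2$: let $[t_0,t_1]\subset[0,t]$ have length at most $\delta\leq1$, and let $\bar w<\infty$ be the supremum of $w$ on $[t_0,t_1]\times\G$. Apply \eqref{comparison} to \eqref{key}. Estimate the term $Hw$ by \eqref{h2} and the other terms by \eqref{h1}. This gives
\[
\bar w\leq\sup_\G w(t_1,\cdot)+C\delta^{\kappa/2}\,\bar w.
\]
Choose $\delta$ with $C\delta^{\kappa/2}\leq\frac12$, so that $\bar w\leq2\sup_\G w(t_1,\cdot)$. Starting from $w(t,\cdot)=N$ and iterating, we get $w\leq2^{\lceil T/\delta\rceil}N$. Hence $\E\norm{J_{s,t}(x)}^2=\tr V\leq\sqrt{Nw}\leq C$.

Step 4. The case $p<2$: since $p>Q$, we have $\G=\R$. Then $a=Z_1c^1$, and $J_{s,t}$ is a positive scalar by \eqref{variation}. As in Step 1, $v(s,x)=\E J_{s,t}(x)$ is a bounded solution of
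\[
(\partial_s+\tfrac12L)v=-c^1Z_1v-av=-Z_1(c^1v),\qquad v(t,\cdot)=1.
\]
The argument of Step 3 applies to $v$, using only \eqref{h1}, and gives $v\leq C$.
\end{proof}

\section{A Krylov-type estimate}\label{s5}

We will use the following observation twice. Let $\mu$ be a finite measure on $[0,T]\times\G$ with $|\mu(f)|\leq\Lambda\norm{f}_{q,p}$ for all $f\in C_c^\infty(\R\times\G)$. By duality, $\mu$ has a density of norm at most $\Lambda$ in $L^{q'}([0,T],L^{p'})$. So the same bound holds for all Borel $f\geq0$.

\begin{proposition}\label{krylov}
Let $X$ solve \eqref{SDE} up to $\tau$, with a horizontal drift $\beta$ in place of $b$, where $\norm{\beta}_{q,p}\leq M$. Then, for every Borel $f\geq0$,
\begin{equation}\label{kry}
\E\int_0^\tau f(t,X_t)\,dt\leq C\norm{f}_{q,p}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau_k=\tau\wedge\inf\{t:\int_0^{t\wedge\tau}|\beta|(\sigma,X_\sigma)\,d\sigma\geq k\}$. Fix $[s,t]\subset[0,T]$ of length at most $\delta\leq1$, and put
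\[
\mu(f)=\E\int_{s\wedge\tau_k}^{t\wedge\tau_k}f(\sigma,X_\sigma)\,d\sigma,
\]
so that $\mu(|\beta|)\leq k$. For $f\in C_c^\infty$, apply It\^o's formula to $u=\Gamma_tf$. The drift of $u(\sigma,X_\sigma)$ is $-f+\sum_i\beta^iZ_iu$, and \eqref{h1} bounds $u$ and $Z_iu$ on $[s,t]\times\G$. Taking expectations, we find
\[
|\mu(f)|\leq C_0\,\delta^{\kappa/2}\big(1+\mu(|\beta|)\big)\norm{f}_{q,p}.
\]
By the observation above, this holds for all Borel $f\geq0$. Choose $\delta$ with $C_0\delta^{\kappa/2}M\leq\frac12$. Taking $f=|\beta|$ gives $\mu(|\beta|)\leq1$, and therefore $\mu(f)\leq2C_0\norm{f}_{q,p}$. Let $k\to\infty$ and sum over $\lceil T/\delta\rceil$ intervals.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

Let $b_n$ be as in \eqref{approx}. By Section \ref{s4}, the SDE with drift $b_n$ has the strong solution $X^n_t=\phi^n_{0,t}(x_0)$, where $\phi^n$ is its flow. Put $Y^n=X^nW^{-1}$.

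\subsection{Comparison with the mollified equation}

\begin{proposition}\label{stability}
Let $\beta$ be $b$ or one of the $b_k$, and let $X$ be a solution up to $\tau$ with drift $\beta$. Then, for all $n$ and $t\leq T$,
\[
\E\big[\dist(X_t,X^n_t)\,\mathbf 1_{\{t\leq\tau\}}\big]\leq C\norm{\beta-b_n}_{q,p}.
\]
\end{proposition}

\begin{proof}
Let $\psi$ and $J$ be associated with $c=b_n$, and let $Y=XW^{-1}$. On the event $\{t\leq\tau\}$, the curve $\gamma(s)=\psi_{s,t}(Y_s)$, $0\leq s\leq t$, is absolutely continuous and joins $Y^n_t$ to $Y_t$. The flow satisfies $\partial_s\psi_{s,t}(y)=-d\psi_{s,t}(y)\,\hat b_n(s,y)$. Together with \eqref{ODE}, this gives the Alekseev--Gr\"obner formula
\[
\gamma'(s)=d\psi_{s,t}(Y_s)\,(\hat\beta-\hat b_n)(s,Y_s)\qquad\text{for a.e. }s.
\]
The matrix of $d\psi_{s,t}(Y_s)$ in the orthonormal frame is $J_{s,t}(X_s)$. Right translations are isometries, and the $Z_i$ have bounded length on $K$. Bounding the distance by the length of $\gamma$, we get
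\[
\dist(X_t,X_t^n)\,\mathbf 1_{\{t\leq\tau\}}\leq C\int_0^t\norm{J_{s,t}(X_s)}\;|\beta-b_n|(s,X_s)\,\mathbf 1_{\{s\leq\tau\}}\,ds.
\]
The field $J_{s,t}(\cdot)$ is independent of $\mathcal F_s$, while $X_s$ and $\mathbf 1_{\{s\leq\tau\}}$ are $\mathcal F_s$-measurable. By Proposition \ref{jacobian}, the right side has expectation at most $C\,\E\int_0^\tau|\beta-b_n|(s,X_s)\,ds$. Now apply Proposition \ref{krylov}.
\end{proof}

\subsection{Strong uniqueness}
Let $X$ and $X'$ solve \eqref{SDE} up to $\tau$. By Proposition \ref{stability} and the triangle inequality,
\[
\E\big[\dist(X_t,X_t')\,\mathbf 1_{\{t\leq\tau\}}\big]\leq2C\norm{b-b_n}_{q,p}\to0
\]
for each $t$. Since the paths are continuous, almost surely $X=X'$ on $[0,\tau]$.

\subsection{Strong existence and conclusion of the proof}
Pass to a subsequence with $\sum_n\norm{b_{n+1}-b_n}_{q,p}<\infty$. Proposition \ref{stability} gives
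\[
\sum_n\E\int_0^T\dist(X^{n+1}_t,X^n_t)\,dt<\infty.
\]
So $X^n$ converges for a.e.\ $(t,\omega)$ to a measurable process $\bar X$. For $f\in C_c^\infty$, the bound $|\E\int_0^Tf(t,X^n_t)\,dt|\leq C\norm{f}_{q,p}$ passes to the limit. By the observation in Section \ref{s5}, $\bar X$ satisfies \eqref{kry} with $\tau=T$. Hence, for every $k$,
\begin{multline*}
\E\int_0^T|b_n^i(t,X^n_t)-b^i(t,\bar X_t)|\,dt\\
\leq C\norm{b_n-b_k}_{q,p}+\E\int_0^T|b_k^i(t,X^n_t)-b_k^i(t,\bar X_t)|\,dt+C\norm{b_k-b}_{q,p}.
\end{multline*}
Letting $n\to\infty$ and then $k\to\infty$, we see that the left side tends to zero. Along a further subsequence, almost surely $b^i_n(\cdot,X^n)\to b^i(\cdot,\bar X)$ in $L^1[0,T]$ for all $i$.

Take $\eta\in C_c(\G)$ with $\eta=1$ on $K$, and put $F_i(s,x)=\eta(x)A_s(x)Z_i(x)$. For each path of $W$, the function $F_i$ is bounded and continuous. By \eqref{ODE} and dominated convergence, almost surely and uniformly in $t$,
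\[
Y^n_t=x_0+\sum_i\int_0^t(b_n^iF_i)(s,X^n_s)\,ds\ \longrightarrow\ Y_t:=x_0+\sum_i\int_0^t(b^iF_i)(s,\bar X_s)\,ds.
\]
The process $X=YW=\lim_nX^n$ is continuous and adapted to the augmented filtration of $B$. Almost surely it equals $\bar X$ for a.e.\ $t$, so we may replace $\bar X$ by $X$ in the last integral. Thus $Y$ solves \eqref{ODE}, and $X$ is a strong solution of \eqref{SDE} up to $T$. By the localization in Section \ref{s2}, Theorem \ref{main} follows. \qed

\end{document}
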